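\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\large\bf Area products for ${\cal H}^{\pm}$ in AdS space are not universal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The event and Cauchy horizon areas of a charged AdS black hole obey a mass-independent relation. It has been suggested that this relation could be universal, in the sense of holding for black holes distorted by surrounding matter, as the area product does when $\Lambda=0$. We prove that it is not. For every $\Lambda<0$ we construct exact, real-analytic, static solutions of the four-dimensional Einstein--Maxwell equations with regular event and Cauchy horizons of spherical topology which violate the relation. Both signs of the violation occur, and we compute its leading term in closed form. The solutions branch off from $AdS_2\times S^2$ at a quadrupole resonance, and we obtain them by a Nash--Moser iteration. This answers a question of Hennig in the negative.
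\end{abstract}

\section{Introduction}

Let ${\cal A}_+$ and ${\cal A}_-$ be the areas of the event horizon ${\cal H}^+$ and the Cauchy horizon ${\cal H}^-$ of a black hole (BH). For $\Lambda=0$, Ansorg and Hennig \cite{ah} proved that
\begin{equation}
{\cal A}_+{\cal A}_-=(8\pi J)^2+(4\pi Q^2)^2 \label{flat}
\end{equation}
for every regular, stationary, axisymmetric Einstein--Maxwell BH with $(J,Q)\neq(0,0)$. The interior and a neighbourhood of ${\cal H}^+$ are electrovacuum, while the matter farther out is arbitrary. We call a relation \emph{universal} if it holds in this generality.

Our first motivation is the AdS counterpart of Eq.~(\ref{flat}). Put $\alpha_\pm={\cal A}_\pm/4\pi$ and $\lambda=-\Lambda/3>0$. Visser \cite{visser} showed that the Reissner--Nordstr\"om--AdS BH satisfies ${\cal U}=1$, where
\begin{equation}
{\cal U}=\frac{\sqrt{\alpha_+\alpha_-}}{Q^2}\Big[1+\lambda\big(\alpha_++\sqrt{\alpha_+\alpha_-}+\alpha_-\big)\Big]. \label{U}
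\end{equation}
Hennig \cite{hennig} extended this to the Kerr--Newman--AdS BH:
\begin{equation}
4J^2+Q^4=\alpha_+\alpha_-\Big[1+2\lambda(\alpha_++\alpha_-+Q^2)+\lambda^2(\alpha_+^2+\alpha_+\alpha_-+\alpha_-^2)\Big]. \label{hen}
\end{equation}
For $J=0$, Eq.~(\ref{hen}) is equivalent to ${\cal U}=1$. He proved that its degenerate limit is universal, and asked whether the equation itself holds for more general BHs.

Our second motivation is the work of Pradhan \cite{pradhan}, who found analogous relations for four classes of AdS BHs and proposed them as candidates for universality. The relation ${\cal U}=1$ is the ordinary Maxwell case of his Sec.~4 and the massless-graviton case of his Sec.~3. Area products are also of interest as probes of BH microstates \cite{cgp}. These two-horizon AdS relations come from the roots of a polynomial in an explicit metric, a method which says nothing about distorted BHs.

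Our third motivation is that a test is hard to find, because in AdS space a deformation tends to remove ${\cal H}^-$. Maeda, Okamura and Koga \cite{mok} found this for linear static perturbations of planar BHs. For the effect of scalar fields on inner horizons and on area products, see \cite{hhks,gjn}. A test of Eq.~(\ref{hen}) requires an exact distorted electrovacuum solution in which both horizons survive. We construct such solutions.

\begin{theorem}
Fix $\Lambda<0$ and let $k_0=(1+\sqrt5)/2$. There is a set ${\cal K}\subset\mathbb R$ of Lebesgue density one at $k_0$, and for each $k\in{\cal K}$ a real-analytic, static, axisymmetric solution of the Einstein--Maxwell equations, with the following properties.
\begin{enumerate}
\item[(i)] The solution covers an exterior neighbourhood of ${\cal H}^+$ and the whole interior up to and including ${\cal H}^-$. Both are non-degenerate Killing horizons with sections $S^2$. There are no conical singularities.
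\item[(ii)] $J=0$, $Q\ne0$ and ${\cal A}_+>{\cal A}_-$. The BH is sub-extremal, meaning that there are trapped surfaces just inside ${\cal H}^+$.
\item[(iii)] As $k\to k_0$ in ${\cal K}$,
\begin{equation}
{\cal U}=1-\frac{2^{12}\cdot3\cdot7^4}{115^3}\Big(\frac{k^2}{k_0^2}-1\Big)^3+O\big(|k-k_0|^4\big). \label{main}
\end{equation}
\end{enumerate}
In particular Eq.~(\ref{hen}) is not universal, and neither is an inequality obtained from it by writing $\le$ or $\ge$ in place of $=$.
\end{theorem}

Sec.~2 reduces the problem to a wave system on a square. Sec.~3 finds a resonance and a formal power series solution. Sec.~4 computes the areas for this series. Sec.~5 constructs exact solutions close to it and completes the proof.

\section{Field equations for distorted BHs in AdS space:}

Between the horizons we take
\begin{gather}
ds^2=e^{2\nu}\big(-k^{-2}d\tau^2+d\theta^2\big)+X^2d\phi^2+Y^2dt^2,\qquad F=d\psi\wedge d\phi,\label{metric}\\
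X=e^a\sin\theta,\qquad Y=e^b\sin\tau,\qquad \psi=\sqrt q\,\Psi,\qquad \Psi=y+y(1-y^2)p.\nonumber
\end{gather}
Here $0\le\tau,\theta\le\pi$, $x=\cos\tau$ and $y=\cos\theta$, and ${\cal H}^\pm$ lies at $x=\pm1$. The charge is magnetic. Replacing $F$ by $*F$ makes it electric and leaves the metric unchanged.

Put $w=a+b$ and $W=XY$. The unknowns $u=(w,a,p,\nu)$ are analytic functions of $x$ and $y^2$. Equivalently, they are series in $\cos n\tau\cos\ell\theta$ with $n,\ell\geq0$ and $\ell$ even. We write
\[
K=k^2,\qquad D_\pm=\partial_\theta\pm k\partial_\tau,\qquad \Box=D_+D_-,\qquad \nabla f\cdot\nabla g=f_\theta g_\theta-Kf_\tau g_\tau .
\]
With $\Lambda=-h$, the Einstein--Maxwell equations are $E_1=\dots=E_4=C_\pm=0$, where
\begin{align*}
E_1&=W^{-1}\Box W-2he^{2\nu},\\
E_2&=\Box\log X+\nabla\log W\cdot\nabla\log X+X^{-2}\nabla\psi\cdot\nabla\psi-he^{2\nu},\\
E_3&=\big[\Box\Psi+\nabla\log(Y/X)\cdot\nabla\Psi\big]\big/\big[y(1-y^2)\big],\\
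E_4&=\Box\nu-\nabla\log X\cdot\nabla\log Y,\\
C_\pm&=D_\pm^2W-2D_\pm X\,D_\pm Y-2D_\pm\nu\,D_\pm W+2(Y/X)(D_\pm\psi)^2 .
\end{align*}
Since $\cot\theta\,\partial_\theta=-y\partial_y$ and $\cot\tau\,\partial_\tau=-x\partial_x$, each $E_i$ is again analytic in $x$ and $y^2$. We choose
\begin{equation}
h=\tfrac12(K-1),\qquad q=\tfrac12(K+1). \label{hq}
\end{equation}
Then $u=0$ is a solution for every $k>1$, namely a patch of $AdS_2\times S^2$. A final constant rescaling of the metric gives any prescribed $\Lambda<0$.

For $\zeta\in\mathbb Z^2$ let $|\zeta|=|\zeta_1|+|\zeta_2|$, and define the Diophantine set
\[
{\cal D}=\big\{k:\ |k\zeta_1-\zeta_2|\ge\tfrac12|\zeta|^{-3}\ \text{for all }\zeta\neq0\big\}.
\]
Multiplying by the algebraic conjugate shows that $|k_0\zeta_1-\zeta_2|\ge|\zeta|^{-1}$, so $k_0\in{\cal D}$.

\begin{lemma}\label{constraints}
Suppose $E_1=E_2=E_3=0$ and $E_4=c_0+c_1x$ with constants $c_0,c_1$. Assume that $k\in{\cal D}$ is close to $k_0$ and that $u$ is small on a fixed complex strip around the real torus. Then $c_0=c_1=0$ and $C_\pm=0$. Moreover $a-\nu$ is constant on the axes, and $b-\nu$ is constant on each horizon. The same holds for formal power series which start at $(k,u)=(k_0,0)$ and have polynomial coefficients.
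\end{lemma}

\begin{proof}
Let $\Gamma=\nabla\log X\cdot\nabla\log Y$ and $Z=X^{-2}\nabla\psi\cdot\nabla\psi$. The first three equations give $\Box W=2hWe^{2\nu}$ and
\begin{gather*}
\Box X=X(he^{2\nu}-\Gamma-Z),\qquad \Box Y=Y(he^{2\nu}-\Gamma+Z),\\
D_-\big[(Y/X)(D_+\psi)^2\big]=-Z\,(XD_+Y-YD_+X).
\end{gather*}
Substituting these in $D_-C_+$ leaves
\begin{equation}
D_-C_+=-2E_4\,D_+W. \label{bianchi}
\end{equation}
The function $C_+$ is analytic on the torus and changes sign under $\theta\to\theta+\pi$. It therefore has mean zero, and Eq.~(\ref{bianchi}) determines it. On the other hand,
\begin{equation}
C_+|_{\theta=0}=2kYe^a(a-\nu)_\tau,\qquad C_+|_{x=\pm1}=\pm2kXe^b(b-\nu)_\theta . \label{edge}
\end{equation}
So $C_+$ vanishes at $(\tau,\theta)=(0,0)$ and $(\pi,0)$. These are two homogeneous linear equations for $c_0,c_1$.

At $u=0$, the values of $D_-^{-1}D_+W$ at the two points are $\pm2k/(K-1)$. The values of $D_-^{-1}(xD_+W)$ are both $2k(1-K)/(4K-1)$. The linear system is thus invertible at $(k_0,0)$. Its entries are continuous there for $k\in{\cal D}$, by dominated convergence of the Fourier series. In the formal case they are formal series with the same leading term. Hence $c_0=c_1=0$ and $C_+=0$. The reflection $\tau\to-\tau$ gives $C_-=0$, and Eq.~(\ref{edge}) gives the rest.
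\end{proof}

Let $c_A$ be the value of $a-\nu$ on the axes. We give $\phi$ the period $2\pi e^{-c_A}$, which makes both axes regular. Then
\begin{equation}
Q^2=q\,e^{-2c_A},\qquad \alpha_\pm=\tfrac12e^{-c_A}\int_{-1}^1e^{\nu+a}\big|_{x=\pm1}\,dy . \label{areas}
\end{equation}
Let $\kappa$ be the constant value of $ke^{b-\nu}$ at $x=1$, and put $U,V=\tan(\tau/2)e^{\pm\kappa t}$. Then $UV=(1-x)/(1+x)$. The $(\tau,t)$ part of Eq.~(\ref{metric}) becomes $-k^{-2}e^{2\nu}(1+x)^2dUdV$ plus an analytic multiple of $(UdV-VdU)^2$. So the solution extends analytically through a bifurcate Killing horizon into a static region $x>1$. The same argument applies at $x=-1$, which is the future Cauchy horizon of the region $-1<x<1$.

It is therefore enough to solve
\begin{equation}
{\cal F}(k,u):=\Big(E_1,\ E_2,\ E_3,\ E_4-w_{00}-\big[\nu_{10}-\eta(k-k_0)^2\big]x\Big)=0. \label{F}
\end{equation}
Here $f_{n\ell}$ is the coefficient of $\cos n\tau\cos\ell\theta$ in $f$. The added terms fix the scale of $t$ and the departure from extremality. The constant $\eta$ is chosen in Sec.~4. We write ${\cal L}(k,u)=\partial_u{\cal F}$, ${\cal L}_0={\cal L}(k_0,0)$ and $K_0=k_0^2$.

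\section{Resonant distortion of $AdS_2\times S^2$:}

The linearizations of $E_1,\dots,E_4$ at $u=0$ are
\begin{equation}
\begin{aligned}
&\Box w-2yw_y+2Kxw_x-4h\nu,\\
&\Box a-y(a+w)_y+Kxa_x+2q\big[(y(1-y^2)p)_y-a\big]-2h\nu,\\
&y^{-1}\big[(y(1-y^2)p)_y+w-2a\big]_y-K\big((1-x^2)p_x\big)_x,\\
&\Box\nu+y(w-a)_y-Kxa_x .
\end{aligned}\label{lin}
\end{equation}
Let the block $(n,\ell)$ consist of the coefficients of $x^ny^\ell$ in $w,a,\nu$ and of $x^ny^{\ell-2}$ in $p$. The operator ${\cal L}(k,0)$ never raises $n$ or $\ell$, so it is block triangular on polynomials. Put $\hat n=n(n+1)$, $\hat\ell=\ell(\ell+1)$ and $m=K\hat n-\hat\ell$.

\medskip\noindent
Case I: $\ell\ge2$. The diagonal block is
\[
\begin{pmatrix}
Kn(n+2)-\ell(\ell+2)&0&0&-4h\\
-\ell&m-2q&-2q(\ell+1)&-2h\\
\ell&-2\ell&m&0\\
\ell&-\ell-Kn&0&Kn^2-\ell^2
\end{pmatrix}.
\]
Its determinant is
\begin{equation}
(Kn^2-\ell^2)\big(K(n+1)^2-(\ell+1)^2\big)\,\Pi,\qquad \Pi=m^2-2(K^2\hat n+\hat\ell). \label{det}
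\end{equation}
The equation $\Pi=0$ says that one of the near-horizon exponents of Horowitz, Kolanowski and Santos (Eq.~(3.15) of \cite{hks}) equals the integer $n$.

Since $K_0^2=3K_0-1$, at $K=K_0$ we have
\[
\Pi=K_0\,\hat n(3\hat n-6-2\hat\ell)+(\hat\ell-\hat n)(\hat\ell+\hat n-2).
\]
As $K_0$ is irrational, the determinant vanishes only for $(n,\ell)=(2,2)$. This zero is simple, because $\partial_K\Pi=24\sqrt5$ there. For every other block the determinant is a non-zero element of $\mathbb Z[K_0]$ whose conjugate is $O((n+\ell)^8)$. Hence
\begin{equation}
|\det|\ge c\,(n+\ell)^{-8}. \label{liouville}
\end{equation}

\noindent
Case II: $\ell=0$. The third row and column are absent. The determinant from Eq.~(\ref{lin}) is $K^2n^2(n+2)(n-1)(K(n+1)^2-1)$, which is non-zero for $n\ge2$. For $n=0$ and $n=1$ the added terms in Eq.~(\ref{F}) change its modulus to $8hq$ and $6hK$. So all these blocks are invertible.

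\medskip
On polynomials of any bounded degree at least $(2,2)$, $\det{\cal L}(k,0)$ therefore has a simple zero at $K_0$. It follows that ${\cal L}_0$ has a one-dimensional polynomial kernel, spanned by some $\Phi$. Its range is the kernel of a functional $\Phi^*$, and
\begin{equation}
\Phi^*({\cal L}'\Phi)\neq0,\qquad {\cal L}'=\partial_K{\cal L}(k,0). \label{trans}
\end{equation}
The functional $\Phi^*$ vanishes on functions odd in $x$, since ${\cal L}_0$ is invertible on them.

Let $P=(3x^2-1)/2$, $R=(3y^2-1)/2$ and $\omega,\bar\omega=(7\pm3\sqrt5)/2$. Substitution in Eq.~(\ref{lin}) shows that $\Phi$ is
\begin{equation}
\begin{aligned}
w&=4PR+\bar\omega P+\omega R+\text{const},& a&=4(\omega-3)PR+2\bar\omega P-\omega R-1,\\
p&=(8+2\bar\omega)P+\tfrac32\omega,& \nu&=16PR-2\bar\omega P-2\omega R-2,
\end{aligned}\label{Phi}
\end{equation}
with the constant fixed by $w_{00}=0$.

As in bifurcation from a simple eigenvalue \cite{cr}, Eq.~(\ref{F}) now has a formal solution with polynomial coefficients,
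\begin{equation}
u=\epsilon\Phi+\epsilon^2u^{(2)}+\cdots,\qquad K=K_0+K_1\epsilon+K_2\epsilon^2+\cdots . \label{series}
\end{equation}
Indeed, at order $\epsilon^j$ the equation sets ${\cal L}_0u^{(j)}+K_{j-1}{\cal L}'\Phi$ equal to a known polynomial plus the $\eta$ term, which $\Phi^*$ annihilates. Eq.~(\ref{trans}) determines $K_{j-1}$. The condition $w^{(j)}_{22}=0$ then determines $u^{(j)}$. By Lemma~\ref{constraints}, the series solves all the field equations.

For $\eta=0$ the series is even in $x$. Turning on $\eta$ leaves $K_1$ and $K_2$ unchanged, and alters $u^{(2)}$ and $u^{(3)}$ only by terms odd in $x$. The leading change is
\begin{equation}
\eta(k-k_0)^2\,\big(4hx/3K,\ x,\ 0,\ x\big). \label{eta}
\end{equation}

\section{Area products for distorted BHs:}

We first take $\eta=0$, so that $\alpha_+=\alpha_-=\alpha$. We obtain the area as the critical value of an action, in the spirit of the entropy function \cite{sen}. This gives the third-order term from $\Phi$ alone.

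\subsection*{Normalization}

Regard $h$ and $q$ as independent parameters. Constant rescalings of $\phi$, of the whole metric and of $t$ map solutions to solutions, and they change $a,b,\nu$ by constants. We use them to arrange that, for some $\mu$,
\begin{equation}
h=\tfrac12(\mu-1),\qquad q=\tfrac12(\mu+1),\qquad (a-\nu)|_{y=\pm1}=0,\qquad Ke^{b-\nu}|_{x=\pm1}=\mu. \label{norm}
\end{equation}
Put $\xi=\log(K/\mu)$ and $v=(u,\xi)$.

Invariance of $Q^2\Lambda$ gives $\mu^2-1=(K^2-1)e^{-2c_A}$, and Eq.~(\ref{Phi}) gives $c_A=3K_0\epsilon+O(\epsilon^2)$. So $\xi=3\sqrt5\,\epsilon+O(\epsilon^2)$. The metric is multiplied by $(K-1)/(\mu-1)=1+(\omega+4)\epsilon+O(\epsilon^2)$. Thus $v=\epsilon\hat\Phi+O(\epsilon^2)$, where $\hat\Phi$ has $\xi=3\sqrt5$ and is otherwise given by Eq.~(\ref{Phi}), with the constant terms of $w,a,\nu$ replaced by $-\omega$, $-\omega/2$, $\omega/2$. Also $\mu=K_0+\mu_1\epsilon+\cdots$, with
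\begin{equation}
K_1=\mu_1+3\sqrt5\,K_0. \label{K1mu}
\end{equation}

\subsection*{The action}

For $i=\tau,\theta$ let $L_i=W_i\nu_i+X_iY_i-(Y/X)\psi_i^2$. Define ${\cal I}_\mu(v)=S-\mu\alpha$, where
\[
S=\frac14\int_0^\pi\!\!\int_0^\pi\big(L_\theta-KL_\tau+hWe^{2\nu}\big)d\tau\,d\theta+\frac12\int_0^\pi e^\nu Y\big|_{\theta=0}\,d\tau
\]
and $\alpha=\frac12\int_{-1}^1e^{\nu+a}|_{x=1}\,dy$. We claim that a solution obeying Eq.~(\ref{norm}) is a critical point of ${\cal I}_\mu$, with critical value $-\mu\alpha$.

Vary $u$ first. The bulk terms vanish by the equations $E_i=0$. The axis terms cancel because $a=\nu$ there. The horizon terms give $\delta S=Ke^{b-\nu}\delta\alpha=\mu\,\delta\alpha$. A constant shift of $b$ rescales $S$ and fixes $\alpha$, so $S=0$.

Next, $E_1=0$ and $C_++C_-=0$ give $L_\theta+KL_\tau+hWe^{2\nu}=W_{\theta\theta}$. Integrating this identity yields $S=-\frac K2\iint L_\tau$. Hence $\partial_KS=-\frac14\iint L_\tau=0$, and the claim follows.

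For fields obeying Eq.~(\ref{norm}), the two boundary integrals can be written as bulk integrals. Let $\langle\cdot\rangle$ be the average over $(x,y)\in[-1,1]^2$. Then
\begin{equation}
{\cal I}_\mu=S_1-\mu S_2+hS_3-q(S_4-\mu S_5), \label{I}
\end{equation}
where
\begin{align*}
S_1&=\big\langle e^w\big[1+(1-y^2)(w_y\nu_y+a_yb_y)+y(a-\nu)_y\big]\big\rangle,\\
S_2&=\big\langle e^{w+\xi}\big[1+(1-x^2)(w_x\nu_x+a_xb_x)+x(b-\nu)_x\big]\big\rangle,\\
S_3&=\langle e^{w+2\nu}\rangle,\qquad S_4=\langle e^{b-a}\Psi_y^2\rangle,\\
S_5&=\big\langle e^{b-a+\xi}\,y^2(1-y^2)(1-x^2)p_x^2\big\rangle .
\end{align*}

We evaluate these on $v=\epsilon\hat\Phi$, for which $\Psi_y=1-2Rp$. The only facts needed are
\begin{gather*}
\langle P\rangle=0,\qquad\langle P^2\rangle=\tfrac15,\qquad\langle P^3\rangle=\tfrac2{35},\qquad xP_x=2P+1,\\
(1-x^2)P_x^2=9x^2(1-x^2)=2(1+P-2P^2),
\end{gather*}
and the same for $R$. The results are
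\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{coefficient of }\epsilon^2&\text{coefficient of }\epsilon^3\\ \hline
S_1&-(16029+4113\sqrt5)/100&(874359+452178\sqrt5)/1225\\
S_2&-(16029-4113\sqrt5)/100&(874359-452178\sqrt5)/1225\\
S_3&3411/50&-244962/1225\\
S_4&(288-45\sqrt5)/10&-15372\sqrt5/1225\\
S_5&(216-72\sqrt5)/5&(42768\sqrt5-71280)/245
\end{array}
\]
Write ${\cal I}_\mu(\epsilon\hat\Phi)=-\mu+I_2(\mu)\epsilon^2+I_3(\mu)\epsilon^3+\cdots$. At $\mu=K_0$, Eq.~(\ref{I}) gives
\[
I_2=0,\qquad I_2'=\frac{1152}{25}(5-\sqrt5),\qquad I_3=\frac{165888}{245}(1+\sqrt5).
\]

\subsection*{The areas}

Both $0$ and the series $v$ are critical points of ${\cal I}_\mu$. So $\hat\Phi$ lies in the kernel of the Hessian at $\mu=K_0$, in agreement with $I_2=0$. Consequently
\[
f(r):={\cal I}_\mu(rv)-{\cal I}_\mu(0)=\epsilon^3\big(I_2'\mu_1r^2+I_3r^3\big)+O(\epsilon^4).
\]
The condition $f'(1)=0$ gives $\mu_1=-3I_3/2I_2'=-\frac{216}{49}\sqrt5\,K_0$. By Eq.~(\ref{K1mu}),
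\begin{equation}
K_1=-\tfrac{69}{49}\sqrt5\,K_0\ne0 . \label{K1}
\end{equation}
So Eq.~(\ref{series}) can be rewritten as a series in $k-k_0$. Furthermore $-\mu(\alpha-1)=f(1)=-\frac12I_3\epsilon^3+O(\epsilon^4)$. In the normalization (\ref{norm}) we have ${\cal U}=\alpha(1+h\alpha)/q$. Therefore
\begin{equation}
{\cal U}=1+\frac{I_3}{2q}\epsilon^3+O(\epsilon^4)=1+\frac{331776}{245\sqrt5}\,\epsilon^3+O(\epsilon^4). \label{Ueps}
\end{equation}
Eqs.~(\ref{K1}) and (\ref{Ueps}) give Eq.~(\ref{main}) for the formal series.

We now return to the convention (\ref{hq}) and allow $\eta\ne0$. Define $c_A$ for arbitrary $u$ as the mean of $a-\nu$ over the axis. Then Eq.~(\ref{areas}) makes ${\cal U}$ an analytic function of $(K,u)$. It is invariant under $x\to-x$ and equals $1$ at $u=0$ for all $K$. Up to $O(\epsilon^4)$, $\eta$ changes $u$ by an odd term of size $\epsilon^2$ and changes $K$ by $O(\epsilon^3)$. Each affects ${\cal U}$ only at order $\epsilon^4$. So Eq.~(\ref{main}) holds for every fixed $\eta$.

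By Eq.~(\ref{eta}), $\alpha_\pm$ changes by $\pm2\eta(k-k_0)^2+O(\epsilon^3)$. Hence ${\cal A}_+>{\cal A}_-$ when $\eta>0$.

\subsection*{Trapped surfaces}

The bifurcation sphere of ${\cal H}^+$ is totally geodesic. Its stability operator \cite{ams} is $-\Delta+K_G+h-B^2$, where $K_G$ is its Gauss curvature and $B$ is the normal magnetic field. If the principal eigenvalue is positive, a small displacement along the future unit normal, weighted by the principal eigenfunction, makes both null expansions negative.

The potential is $O(\epsilon)$, so the principal eigenvalue equals its mean up to $O(\epsilon^2)$. The mean of $K_G$ is $1/\alpha_+$, and the mean of $B^2$ is $Q^2/\alpha_+^2+O(\epsilon^2)$. To leading order these errors depend only on $\Phi$. By Eqs.~(\ref{eta}) and (\ref{Ueps}),
\[
\alpha_++h\alpha_+^2-Q^2=2K_0\eta(k-k_0)^2+O(\epsilon^3).
\]
So the eigenvalue is at least $(2K_0\eta-C)(k-k_0)^2+O(\epsilon^3)$, with $C$ independent of $\eta$. We fix $\eta>0$ with $2K_0\eta>C$.

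\section{Exact solutions for distorted BHs:}

We do not claim that the series (\ref{series}) converges, since it contains small divisors. We instead construct exact solutions close to a high-order truncation. The argument uses the separation of singular sites of Craig and Wayne \cite{cw}, a conjugation to constant coefficients as in \cite{ipt}, and an iteration with finite-dimensional steps as in \cite{bb}. Small divisors of a different origin occur in the Kerr--AdS interior \cite{kehle}.

\subsection*{Norms}

The coefficients of ${\cal L}$ are singular on the axes and horizons. We avoid these singularities by working on the shifted torus ${\rm Im}\,\tau={\rm Im}\,\theta=-\sigma$, with $1\le\sigma\le2$. Let $\chi_\zeta=e^{i(\zeta_1\tau+\zeta_2\theta)}$. For $f=\sum f_\zeta\chi_\zeta$ put
\[
\|f\|_{\sigma,s}=\sum_{\zeta\in\mathbb Z^2}|f_\zeta|\,(1+|\zeta|)^se^{\sigma(\zeta_1+\zeta_2)},\qquad \|f\|_\sigma=\|f\|_{\sigma,0}.
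\]
For vectors we add the norms of the components. These are Banach algebra norms in which $\sin\tau$, $\sin\theta$ and $\cos\theta$ are invertible. So ${\cal F}$ is holomorphic from $\|\cdot\|_{\sigma,2}$ to $\|\cdot\|_\sigma$, with bounded derivatives on bounded sets.

A \emph{basis vector} $e$ of frequency $z=(n,\ell)$ is $\cos n\tau\cos\ell\theta$ times one of the four coordinate vectors $\mathbf e$. Its norm is $\cosh\sigma n\cosh\sigma\ell$. On our unknowns, $\|\cdot\|_\sigma$ is a weighted $\ell^1$ norm in this basis, so operator norms can be checked on basis vectors. The \emph{degree} of a polynomial is the largest $|z|$ that occurs in it.

\subsection*{Inverting the linearized operator}

Fix $H=10^4$ and $s=20H$. We make no attempt to optimize exponents.

\begin{lemma}\label{local}
For every $C_0$ there are $N_*$ and $C$ with the following property. Let $|z|\ge N_*$ and $\sigma_*\in[1,2]$. Let $I$ be an interval near $k_0$, of length at most $|z|^{-2}$, which contains a point $k_I\in{\cal D}$. Let $u(k)$ be real, with $\|\partial_k^iu\|_{\sigma_*,s+6}\le C_0$ on $I$ for $0\le i\le4$. Then there is a continuous function $\Theta_z$ on $I$ such that, for $0<\gamma\le1$:
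\begin{enumerate}
\item[(a)] The set where $|\Theta_z|<\gamma$ has measure at most $C\gamma^{1/4}$.
\item[(b)] If $|\Theta_z(k)|\ge\gamma\ge|z|^{-1920}$, then each basis vector $e$ of frequency $z$ has a real polynomial $G_e$ of degree at most $2|z|$ with
\[
\|G_e\|_\sigma\le\gamma^{-1}\|e\|_\sigma,\qquad \|{\cal L}(k,u(k))G_e-e\|_\sigma\le\tfrac18\|e\|_\sigma\qquad(1\le\sigma\le\sigma_*).
\]
\item[(c)] If $k_I=k_0$ and $u=0$, then $|\Theta_z(k_0)|\ge|z|^{-50}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The added terms in Eq.~(\ref{F}) vanish on high frequencies, so we omit them. Then ${\cal L}$ is $\Box$ plus a first-order operator with bounded coefficients. The constructions below do not depend on $\sigma$, and the estimates hold for each $\sigma\in[1,\sigma_*]$.

\medskip\noindent
Case I: $|k_In-\ell|\ge|z|^{1/2}$. Here $|Kn^2-\ell^2|\ge c|z|^{3/2}$ on $I$. Take $\Theta_z=1$ and $G_e=e/(Kn^2-\ell^2)$. The relative error is $O(|z|^{-1/2})$.

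\medskip\noindent
Case II: $|k_In-\ell|<|z|^{1/2}$. Now $n$ and $\ell$ are both comparable to $|z|$.

\emph{Step 1: triangular form.} Put $\varpi=\delta\psi/X=\sqrt q\,e^{-a}\sin\theta\cos\theta\,\delta p$. Let $T$ be the invertible matrix function which sends $\delta u$ to $(\delta w,\ \delta a+i\varpi,\ \delta a-i\varpi,\ \delta\nu)$.

The first-order terms of $\delta E_1$ involve only $\delta w$. Those of $\delta E_4$ involve only $\delta w$ and $\delta a$. Up to terms in $\nabla\delta w$ and terms of order zero, $\delta E_2$ and $\sqrt q\,e^{-a}\sin\theta\cos\theta\,\delta E_3$ are
\begin{gather*}
\Box\delta a+\nabla\log W\cdot\nabla\delta a+2X^{-1}\nabla\psi\cdot\nabla\varpi,\\
\Box\varpi+\nabla\log W\cdot\nabla\varpi-2X^{-1}\nabla\psi\cdot\nabla\delta a .
\end{gather*}
The combinations $\delta a\pm i\varpi$ diagonalize this pair. Hence
\[
T{\cal L}T^{-1}=\Box+A^\tau\partial_\tau+A^\theta\partial_\theta+A^0,
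\]
with $A^\tau$ and $A^\theta$ lower triangular.

\emph{Step 2: constant coefficients.} At $k=k_I$, let $d_j$ be the diagonal entries of $i(A^\tau+kA^\theta)/2k$, and let $m_j$ be their means. Solve $iD_-\beta_j=m_j-d_j$ with $\beta_j$ of mean zero. Since $k_I\in{\cal D}$, this costs three derivatives, and $\|\beta_j\|_{\sigma,s+2}\le C$. Put
\begin{gather*}
\Omega=T^{-1}\,{\rm diag}\big(e^{\beta_1},\ n^{1/4}e^{\beta_2},\ n^{1/2}e^{\beta_3},\ n^{3/4}e^{\beta_4}\big),\\
{\cal M}(k)=(2k_In)^{-1}\,\chi_{-z}\,\Omega^{-1}\,{\cal L}(k,u(k))\,\Omega\,\chi_z ,
\end{gather*}
where $\Omega$ is frozen at $k_I$.

The powers of $n$ reduce the strictly lower triangular terms of size $n$ to $O(n^{3/4})$. They raise the zeroth-order terms to at most $O(n^{3/4})$. Using $\ell=k_In+O(n^{1/2})$, we obtain ${\cal M}(k)=\mathsf D+{\cal V}(k)$. Here $\mathsf D$ multiplies the $j$th component of the mode $\chi_\zeta$ by
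\[
\mathsf D(\zeta,j)=\frac{k_I^2n^2-\ell^2}{2k_In}+k_I\zeta_1-\zeta_2+m_j .
\]
The remainder ${\cal V}$ is a differential operator. Its coefficients of order $0$, $1$ and $2$ are $O(n^{-1/4})$, $O(n^{-1/2})$ and $O(n^{-1})$ in $\|\cdot\|_{\sigma,s}$.

Let $\rho=n^{1/100}$. On functions with frequencies $|\zeta|\le6H\rho$ we therefore have $\|{\cal V}\|\le Cn^{-1/4}$. The part of ${\cal V}$ which shifts the frequency by more than $\rho$ has norm at most $C\rho^{-s}$. On the same functions,
\begin{equation}
\partial_k{\cal M}=n+O(n^{3/4}),\qquad \partial_k^i{\cal M}=O(n)\quad(2\le i\le4). \label{dk}
\end{equation}

\emph{Step 3: singular sites.} Call $(\zeta,j)$ singular if $|\zeta|\le6H\rho$ and $|\mathsf D(\zeta,j)|\le n^{-1/20}$. Throughout, $\zeta_2$ is even. For two distinct sites with the same $j$, the values of $\mathsf D$ differ by at least $cn^{-3/100}$, because $k_I\in{\cal D}$. So there are at most four singular sites. Hence one of the five shells $(r-1)H\rho<|\zeta|\le rH\rho$, $r=2,\dots,6$, contains none. Let ${\cal B}$ be the ball $|\zeta|\le rH\rho$ for this $r$, and let ${\cal M}_{\cal B}$ be the matrix of ${\cal M}$ on ${\cal B}$.

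Put $\upsilon=n^{21/20}(k-k_I)$, which is $o(1)$ on $I$. By Eq.~(\ref{dk}),
\[
n^{1/20}{\cal M}_{\cal B}=n^{1/20}\mathsf D+\upsilon+O(n^{-1/5})\qquad\text{in }C^4\text{ with respect to }\upsilon .
\]
The submatrix on the non-singular sites thus has an inverse which is bounded in $C^4$. Its Schur complement has size $d\le4$. It equals $n^{1/20}\mathsf D+\upsilon+O(n^{-1/5})$ in $C^4$, with $|n^{1/20}\mathsf D|\le1$.

Let $\Theta_z$ be the determinant of this Schur complement, with $\Theta_z=1$ if $d=0$. Then $\partial_\upsilon^d\Theta_z=d!+o(1)$. If a real function $f$ on an interval has $|f^{(d)}|\ge\frac12$ with $d\geq1$, then $\{|f|<\gamma\}$ has measure at most $C\gamma^{1/d}$ (see \cite{ccw}). Applied to ${\rm Re}\,\Theta_z$, this proves (a). If $|\Theta_z|\ge\gamma$, Cramer's rule gives $\|{\cal M}_{\cal B}^{-1}\|\le Cn^{1/20}\gamma^{-1}$.

\emph{Step 4: proof of (b).} Let $g=\Omega^{-1}\mathbf e$, so that $\|g\|_{\sigma,s}\le C$. Let $f$, supported in ${\cal B}$, solve ${\cal M}f=g$ on ${\cal B}$. Then $\|f\|_\sigma\le Cn^{1/20}\gamma^{-1}$. Let $f_i$ be the norm of the part of $f$ with $|\zeta|>(rH-i)\rho$. The outer shell has no singular site, so
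\[
f_i\le Cn^{-1/5}f_{i+1}+Cn^{1/20}\rho^{-s}(1+\|f\|_\sigma)\qquad(1\le i\le H).
\]
We iterate this and use $\rho^{-s}=n^{-H/5}$. The residual lies outside ${\cal B}$ and obeys
\[
\|{\cal M}f-g\|_\sigma\le Cf_1+C\rho^{-s}(1+\|f\|_\sigma)\le Cn^{1/10-H/5}\gamma^{-1}.
\]
Put $\tilde G=(2k_In)^{-1}\chi_z\Omega f$. Then
\[
\|\tilde G\|_\sigma\le Cn^{-1/5}\gamma^{-1}e^{\sigma|z|},\qquad \|{\cal L}\tilde G-\chi_z\mathbf e\|_\sigma\le Cn^{-1}e^{\sigma|z|}.
\]
Discard the modes of $\tilde G$ at distance more than $n/10$ from $z$. This adds a relative error $O(n^{3-s}\gamma^{-1})$. Now average over the reflections $\tau\to-\tau$ and $\theta\to-\theta$. In our norm, each of the three reflected copies is smaller than the original by a factor $e^{-cn}$. The same is true of the three reflected copies of $\chi_z\mathbf e$ in $e$. So the average satisfies the bounds in (b) for large $n$. Since ${\cal L}$ and $e$ are real, we may take its real part as $G_e$.

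\emph{Step 5: proof of (c).} At $u=0$, the matrices $A^\tau,A^\theta,A^0$ and the functions $\beta_j$ contain only modes with $\zeta_1,\zeta_2\le0$. So ${\cal M}_{\cal B}$ and its submatrix on the non-singular sites are block triangular in $\zeta$. The diagonal block of $2k_0n\,{\cal M}_{\cal B}$ at $\zeta$ is similar to the block $z+\zeta$ of Sec.~3.

Now $\Theta_z$ is the determinant of $n^{1/20}{\cal M}_{\cal B}$ divided by that of its non-singular submatrix. All blocks cancel, except at most four which contain a singular site. For each of these the numerator is at least $cn^{-12+1/5}$, by Eq.~(\ref{liouville}). The denominator is at most $Cn^{3/20}$, because the $m_j$ are bounded. Hence $|\Theta_z|\ge cn^{-48}$.
\end{proof}

\subsection*{The iteration}

Let $M=10^7$. Let $u_0(k)$ be the formal solution, written in powers of $k-k_0$ and truncated at order $M$. Choose $C_0$ to exceed $1+\|\partial_k^iu_0\|_{2,s+6}$ near $k_0$ for $i\le4$. This fixes $N_*$. For a large integer $N_0$ put
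\[
\delta=N_0^{-60},\qquad N_{j+1}=N_j^{16},\qquad r_j=N_j^{-240}.
\]
We work on the two intervals $\delta\le|k-k_0|\le2\delta$. There, the condition defining ${\cal D}$ holds automatically for $|\zeta|\le(4\delta)^{-1/2}$. The remaining $\zeta$ exclude a measure of at most $C\sum_{n\ge c\delta^{-1/2}}(1+n\delta)n^{-4}=o(\delta)$.

At stage $j$ we retain some non-overlapping intervals $I$ of length $r_j$, each of which meets ${\cal D}$. On the complex $r_j$-neighbourhood of each $I$ we require the following.

\begin{enumerate}
\item[(A)] There is a polynomial $u_j(k)$ of degree at most $2N_j$, holomorphic in $k$ and real for real $k$, with $\|{\cal F}(k,u_j)\|_1\le N_j^{-M}$. For $j\ge1$, also $\|u_j-u_{j-1}\|_1\le N_j^{-M/40}$.
\item[(B)] Each basis vector $e$ with $|z|\le N_j$ has a real polynomial $G_e$, independent of $k$ and of degree at most $2N_j$, such that for $1\le\sigma\le1+N_j^{-1}$
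\[
\|G_e\|_\sigma\le N_j^{120}\|e\|_\sigma,\qquad \|{\cal L}(k,u_j)G_e-e\|_\sigma\le\big(\tfrac12-N_j^{-1}\big)\|e\|_\sigma .
\]
\end{enumerate}

\emph{Stage $0$.} Subdivide into intervals of length $r_0=\delta^4$, and retain those which meet ${\cal D}$. Property (A) holds because the error is $O(\delta^{M+1})$.

For $N_*\le|z|\le N_0$, take $G_e$ from Lemma~\ref{local}(b),(c) at $(k_0,0)$. Replacing ${\cal L}_0$ by ${\cal L}(k,u_0)$ adds a relative error $O(\delta N_0^{52})=o(1)$.

For the finitely many $|z|<N_*$, expand ${\cal L}(k,u_0)={\cal L}_0+\epsilon{\cal L}_1+O(\epsilon^2)$ with $\epsilon=(K-K_0)/K_1$. Here ${\cal L}_1\Phi=K_1{\cal L}'\Phi+\partial_u^2{\cal F}[\Phi,\Phi]$. The second-order equation of Sec.~3 gives $\Phi^*(\partial_u^2{\cal F}[\Phi,\Phi])=-2K_1\Phi^*({\cal L}'\Phi)$. By Eqs.~(\ref{trans}) and (\ref{K1}),
\[
\Phi^*({\cal L}_1\Phi)=-K_1\Phi^*({\cal L}'\Phi)\ne0 .
\]
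So we can write $e=c_e{\cal L}_1\Phi+{\cal L}_0g_e$ with $g_e$ a polynomial. Take $G_e=c_e\Phi/\epsilon+g_e$, with $\epsilon$ evaluated at the centre of $I$. Its norm is $O(\delta^{-1})$ and its error is $O(\delta)$. This proves (B).

\emph{Choice of intervals at stage $j+1$.} By (A) and Cauchy's estimates, the increment $u_i-u_{i-1}$ and its first four $k$-derivatives are $O(N_i^{s+966-M/40})$ in $\|\cdot\|_{1+2/N_j,\,s+6}$. This holds for $1\le i\le j$, within distance $r_j/2$ of $I$. The sum of these bounds is small. So $u_j$ satisfies the hypothesis of Lemma~\ref{local} with $\sigma_*=1+2/N_j$.

Apply the lemma for $N_j<|z|\le N_{j+1}$, with $\gamma=N_{j+1}^{-120}\ge|z|^{-1920}$. This is allowed since $r_j=N_{j+1}^{-15}\le|z|^{-2}$. Call $k\in I$ \emph{bad} if $|\Theta_z(k)|<\gamma$ for one of these $z$. The bad points have measure at most
\begin{equation}
CN_{j+1}^2\gamma^{1/4}=C\,r_j\,N_{j+1}^{-13}. \label{bad}
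\end{equation}
Divide $I$ into intervals $I'$ of length $r_{j+1}$. Retain those which contain a point $k'\in{\cal D}$ that is not bad. For each, keep the old $G_e$ and take the new ones from Lemma~\ref{local}(b) at $k'$. On the complex neighbourhood of $I'$, the new ones have relative error at most $\frac18+Cr_{j+1}N_{j+1}^{122}\le\frac14$.

\emph{The correction.} Let $\sigma=1+N_j^{-1}$, and let $\mathsf P$ project onto $|z|\le N_{j+1}$. Extend $e\mapsto G_e$ to a linear map $G$ on the range of $\mathsf P$. The Cauchy--Schwarz inequality gives
\[
\|{\cal F}(k,u_j)\|_\sigma^2\le\|{\cal F}(k,u_j)\|_1\,\|{\cal F}(k,u_j)\|_{1+2/N_j}\le CN_j^{-M}.
\]
The derivative of the map $g\mapsto g-\mathsf P{\cal F}(k,u_j+Gg)$ has norm at most $\frac12+CN_{j+1}^{244}\|g\|_\sigma$. So this map is a contraction of a ball of radius $C'N_j^{-M/2}=C'N_{j+1}^{-M/32}$. Its fixed point $g(k)$ is holomorphic, and real for real $k$.

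Put $u_{j+1}=u_j+Gg$. Then $\|u_{j+1}-u_j\|_\sigma\le N_{j+1}^{-M/40}$. The new error is bounded in $\|\cdot\|_\sigma$ and contains only frequencies $|z|>N_{j+1}$. Hence
\[
\|{\cal F}(k,u_{j+1})\|_1\le Ce^{-N_{j+1}/N_j}\le N_{j+1}^{-M}.
\]
Replacing $u_j$ by $u_{j+1}$ changes the relative errors in (B) by at most $CN_{j+1}^{124-M/40}\le N_{j+1}^{-1}$. So (A) and (B) hold at stage $j+1$.

\subsection*{Proof of the Theorem}

Consider the points of ${\cal D}$ which are not bad at any stage. By Eq.~(\ref{bad}), they fill a fraction $1-o(1)$ of each of the two initial intervals as $N_0\to\infty$. For such $k$, the $u_j$ converge in $\|\cdot\|_{1,2}$ to a real solution $u$ of Eq.~(\ref{F}). It is holomorphic for $|{\rm Im}\,\tau|,|{\rm Im}\,\theta|<1$, and $\|u-u_0\|_{1,2}=O(\delta^5)$.

Let ${\cal K}$ be the union of these sets of $k$ over all large $N_0$. Consecutive values of $\delta$ have ratio tending to one, so ${\cal K}$ has density one at $k_0$. Lemma~\ref{constraints} and the paragraph after it give (i). The solution is static, so $J=0$. Since $u$ agrees with the formal series through fourth order, the results of Sec.~4 apply to it and give (ii) and (iii). Finally, ${\cal K}$ accumulates at $k_0$ from both sides, so ${\cal U}-1$ takes both signs. \qed

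\section{Discussion:}

The mass-independent relation between the areas of ${\cal H}^\pm$ in Einstein--Maxwell--AdS theory does not extend from the Kerr--Newman--AdS family to distorted BHs. It already fails for static BHs with arbitrarily small distortion and analytic horizons. So mass-independence of a two-horizon relation does not imply universality.

Eq.~(\ref{det}) shows how $\Lambda=0$ is special. There $k=1$, and $\Pi$ vanishes for all $n=\ell\pm1$. Every multipole is then compatible with both horizons, in agreement with \cite{ah}. For $\Lambda<0$ a given mode is compatible with both only at special values of $k$. We have followed one such resonance to exact solutions.

Our solutions are electrovacuum in the interior and in a neighbourhood of ${\cal H}^+$, which is the setting of \cite{ah}. The static exterior collar can be joined to an asymptotically AdS region by interpolating the lapse, the spatial metric and the Maxwell field. The field equations then define the surrounding matter. No energy condition on that matter is needed for Eq.~(\ref{flat}), and we claim none here.

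The solutions are non-degenerate, so they do not conflict with the theorem on degenerate horizons in \cite{hennig}. We have not treated the Ho\v{r}ava--Lifshitz, massive-graviton, phantom or super-entropic relations of \cite{pradhan}.

\end{document}
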